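\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\DeclareMathOperator\Av{Av}
\DeclareMathOperator\Hess{Hess}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\vol{vol}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\A{\mathcal A}
\newcommand\F{\mathcal F}
\newcommand\HH{{\rm H}}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\m{\mathfrak m}
\newcommand\p{\mathfrak p}
\newcommand\s{\mathfrak s}
\renewcommand\k{\mathfrak k}

\begin{document}

\title{Duality of symmetric spaces and equidistant foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

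\begin{abstract}
Kollross proved that the action of a reductive algebraic group on a symmetric
space of noncompact type has a dual action on the compact dual space, and that
one action is (hyper)polar exactly when the other is. We remove the homogeneity
assumption from this theorem and determine the exact range of duality. Our
setting is that of partitions into equidistant submanifolds, which includes all
singular Riemannian foliations with closed leaves. Such a foliation has a dual
if and only if its mean curvature is basic and a reductive algebraic group of
leaf-preserving isometries acts cocompactly on some leaf. Equivalently, it has
basic mean curvature, is algebraic, and has a minimal leaf. Duality preserves
polarity, hyperpolarity and homogeneity, and it yields every foliation of the
compact space which is invariant under a geodesic symmetry. As an application,
the leaf of such a foliation through the center of the symmetry is a totally
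geodesic orbit of a group which preserves every leaf.
\end{abstract}

\maketitle


\section{Introduction}
\label{Intro}


In this article, a {\em foliation} of a complete connected Riemannian manifold
is a partition into closed connected smooth submanifolds, the {\em leaves}, any
two of which are equidistant. The dimension of the leaves may vary, and their
least codimension is the {\em codimension} of the foliation. Every singular
Riemannian foliation with closed leaves is an example. A foliation is {\em
homogeneous} if its leaves are the orbits of a connected closed group of
isometries. A {\em section} is a complete connected totally geodesic immersed
submanifold, of dimension equal to the codimension, which meets all leaves and
does so perpendicularly. A foliation is {\em polar} if every point lies on a
section, and {\em hyperpolar} if the sections are also flat.

Much is known about these objects on compact symmetric spaces. On the
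irreducible ones of higher rank, nontrivial polar actions are
hyperpolar~\cite{kol}, and in the simply connected case so are nontrivial polar
singular Riemannian foliations~\cite{lytchak}, \cite{wiesendorf}. On spaces of
noncompact type there are classifications of polar actions on complex
hyperbolic spaces~\cite{ddk}, of cohomogeneity one actions~\cite{ss}, and of
polar actions without singular orbits in rank one~\cite{dl}.

A bridge between the two types was built by Kollross \cite[Theorems 4.1
and~5.1]{duality}, extending the case of actions with a fixed point~\cite{dk}.
Let $M$ be a symmetric space of noncompact type and let $H$ be a connected
reductive algebraic group of isometries of~$M$. By the Karpelevich-Mostow
Theorem, $H$ is normalized by the geodesic symmetry $s_p$ at some point~$p$.
This gives a dual group $H^*$ acting on the compact dual~$M^*$. Kollross showed
that the two orbits through~$p$ are totally geodesic, that the slice
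representations correspond, and that $H$ acts (hyper)polarly if and only if
$H^*$ does.

Both the choice of~$p$ and the definition of~$H^*$ take place in the Lie
algebra of~$H$, so neither makes sense for an inhomogeneous foliation. Such
foliations abound, already in rank one~\cite{clifford}. Analytic continuation
can transfer local objects between $M$ and~$M^*$, as Gudmundsson and
Svensson~\cite{gs} did for harmonic morphisms. For a global theory we use the
algebraic description of foliations, due to Lytchak and Radeschi~\cite{lr} and
Mendes and Radeschi~\cite{mr} for spheres and to Lin, Mendes and
Radeschi~\cite{lmr} for compact normal homogeneous spaces. By~\cite{lmr}, every
foliation of~$M^*$ has basic mean curvature and is cut out by regular functions
on the affine variety $M_\C$ of which $M$ and $M^*$ are real forms. We call
foliations of $M$ and $M^*$ {\em dual} if they have the same codimension and
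the same regular functions are constant on their leaves.

Our main result, Theorem~\ref{ThDual}, says that three conditions on a
foliation $\F$ of~$M$ are equivalent. The first is that $\F$ has a dual. The
second is that $\F$ has basic mean curvature and some reductive algebraic group
preserves all leaves and acts cocompactly on one of them. The third is that
$\F$ has basic mean curvature, is algebraic, and has a minimal leaf. Moreover,
for a fixed base point~$p$, duality is a bijection onto the set of {\em all}
$s_p$-invariant foliations of~$M^*$. Theorems \ref{ThProperties}
and~\ref{ThPolar} show that the leaves through~$p$ are dual totally geodesic
submanifolds, that the slice foliations correspond, and that polarity,
hyperpolarity and homogeneity are preserved in both directions. The theorem of
Kollross is the case where the group in the second condition is transitive on
every leaf. At the other extreme the group is trivial, and we obtain a dual for
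every foliation with basic mean curvature and a compact leaf.

Two results carry the proof. One is a Karpelevich-Mostow Theorem which assumes
no group at all: a minimal leaf of an algebraic foliation of~$M$ with basic
mean curvature is totally geodesic, and the transvections along it preserve
every leaf (Theorem~\ref{ThKM}). Through duality it gives a rigidity theorem on
compact symmetric spaces (Corollary~\ref{CorCompact}). The other is that the
second condition above forces $\F$ to be algebraic (Theorem~\ref{ThAlg}). Here
we use the averaging operator of~\cite{lr}, but a new estimate is needed, since
the eigenspaces of the Laplacian of~$M$ are infinite-dimensional. Both proofs
rest on the iterated gradients of Bakry and Ledoux, see~\cite{ledoux}, whose
Euclidean version was applied to foliations in~\cite{mr}. We also use the
convex functions of Kempf and Ness~\cite{kn}, \cite{rs}. For a geometric proof
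of the classical Karpelevich-Mostow Theorem, see~\cite{dso}.


\section{Preliminaries}
\label{Prelim}


A {\em manifold submetry} is a partition of a complete connected Riemannian
manifold into pairwise equidistant closed smooth submanifolds, the {\em
fibers}, each of pure dimension but possibly disconnected. The {\em projection}
maps a point to its fiber. We need the following facts, see \cite{mr}
and~\cite{kl}.
\begin{enumerate}
\item[(F1)] If a geodesic segment realizes the distance between two fibers,
    then it has a {\em lift} starting at any point of the first fiber, that is,
    a geodesic segment with the same speed and the same projection.
\item[(F2)] A geodesic perpendicular to one fiber is perpendicular to all
    fibers it meets. If the projections of two such geodesics agree on an
    interval, then they agree everywhere.
\item[(F3)] On an open dense union of fibers, the projection is a smooth
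    Riemannian submersion.
\end{enumerate}
By (F2) and the first variation formula, the connected components of the fibers
form a foliation.

Let $L_x$ denote the leaf through~$x$. A function is {\em basic} if it is
constant on the leaves. The Hausdorff distance of $L_x$ and $L_y$ is at most
$d(x,y)$. Hence a continuous function is basic as soon as it is constant on
$L_x$ for a dense set of points~$x$, and two foliations coincide as soon as
they have the same leaves through a dense set of points. We will use this
without further mention.

A foliation has {\em basic mean curvature} if the mean curvature field $\eta$
of the leaves is projectable on the set in~(F3). On that set the Laplacian
$\Delta=\operatorname{div}\nabla$ of a basic function $f$ differs from its
Laplacian in the base by $df(\eta)$. So the condition says that $\Delta$ maps
smooth basic functions, defined on open unions of leaves, to basic functions.
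It holds for homogeneous foliations. The next theorem is quoted from
\cite[Section~3]{lr} and \cite[Theorems A, B and Section~4]{lmr}.

\begin{theorem}\label{ThLMR}\hfill
\begin{enumerate}
\item[(i)] Consider a foliation with compact leaves and basic mean curvature.
    For every smooth function $f$ there is a smooth basic function $\Av f$
    whose value on each leaf in the set of {\rm (F3)} is the mean of~$f$ over
    that leaf. Moreover, $\Av\Delta f=\Delta\Av f$.
\item[(ii)] Every foliation of a compact symmetric space has basic mean
    curvature, and its leaves are the common level sets of finitely many
    eigenfunctions of~$\Delta$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{LmMean}
Let $L$ be any leaf of a foliation with basic mean curvature and let $\eta$ be
its mean curvature field. Then $|\eta|$ is constant on~$L$, and
$L_t=\{\exp(t\eta_x)\mid x\in L\}$ is a leaf for small $t\ge0$.
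\end{lemma}

\begin{proof}
By (F1) and (F2), if all normal geodesics of length~$r$ at one point of~$L$
minimize the distance to~$L$, then the same holds at all points of~$L$. So the
basic function $d_L^2=d(\cdot,L)^2$ is smooth on a tube of constant radius.
For normal vectors $v$ we have
$\Delta d_L^2(\exp v)=2\operatorname{codim}L-2\langle\eta,v\rangle+O(|v|^2)$.
Thus the basic function $\psi=-\frac12\Delta d_L^2$ has gradient $\eta$
along~$L$. The function $|\nabla\psi|^2=\frac12\Delta(\psi^2)-\psi\Delta\psi$
is basic, which proves the first claim.

Consider a short segment $t\mapsto\exp(t\eta_x)$ and a lift starting at $y\in
L$. Its initial velocity $u$ satisfies $|u|=|\eta|$ and $d\psi(u)=|\eta|^2$, so
$u=\eta_y$. The second claim follows from~(F1), applied to the segment and to
its reverse.
\end{proof}

From now on $M$ is a symmetric space of noncompact type of dimension~$n$, with
any invariant metric, and $G$ is the identity component of its isometry group.
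Fix $p\in M$, with geodesic symmetry $s=s_p$, Cartan involution $\theta$ and
Cartan decomposition $\g=\k\oplus\p$. Let $G_\C$ be the simply connected group
with Lie algebra $\g\otimes\C$, let $K_\C$ be the fixed group of~$\theta$, and
put $M_\C=G_\C/K_\C$. This affine variety contains~$M$. The orbit $M^*$ of~$p$
under the compact group with Lie algebra $\g^*=\k\oplus i\p$ is the simply
connected compact dual of~$M$, and we give it the dual metric. As a subset
of~$M_\C$ it depends on~$p$. Both $M$ and $M^*$ are totally real and Zariski
dense in~$M_\C$. They are fixed pointwise by the conjugations $\tau$ and
$\tau^*$ induced by $\g$ and~$\g^*$, respectively, and
\begin{equation}\label{EqnConj}
\tau\tau^*=s.
\end{equation}

Let $X$ be $M$ or~$M^*$, and let $\R[X]$ be the algebra of regular functions
on~$M_\C$ which are real on~$X$. Then $\R[X]\otimes\C=\C[M_\C]$, and each
regular function lies in a finite-dimensional $G_\C$-module. The Casimir
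operator restricts to the Laplacian of~$M$ and to the negative of the Laplacian
of~$M^*$. The algebra $\R[M^*]$ is the span of all eigenfunctions on~$M^*$.
In particular $\Delta$ is diagonalizable on $\R[M]$, too.

For $u\in T_xX$ let $\xi_u$ be the infinitesimal transvection at~$x$ with
value~$u$. Given $x\in X$, we can write $\Delta=\sum\varepsilon_i\xi_i^2$ for a
basis of Killing fields {\em adapted to}~$x$. This means that
$\xi_1,\ldots,\xi_n$ are orthonormal infinitesimal transvections at~$x$ and
have $\varepsilon_i=1$, while the other $\xi_i$ vanish at~$x$ and have
$\varepsilon_i=-1$ on~$M$ and $\varepsilon_i=1$ on~$M^*$. For
$I=(i_1,\ldots,i_l)$ put $\xi_I=\xi_{i_1}\cdots\xi_{i_l}$ and
$\varepsilon_I=\varepsilon_{i_1}\cdots\varepsilon_{i_l}$. The {\em iterated
gradients} are
$$
\Gamma_l(f,h)=\sum_{|I|=l}\varepsilon_I\,(\xi_If)(\xi_Ih).
$$
Since Killing fields commute with~$\Delta$, we have $\Gamma_0(f,h)=fh$ and
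\begin{equation}\label{EqnGamma}
2\,\Gamma_{l+1}(f,h)=\Delta\Gamma_l(f,h)-\Gamma_l(\Delta f,h)-\Gamma_l(f,\Delta h).
\end{equation}
Thus $\Gamma_l$ is independent of the basis and commutes with isometries, and
$\Gamma_1(f,h)=\langle\nabla f,\nabla h\rangle$. On~$M$, with a basis adapted
to~$p$, we also consider the positive semidefinite forms
$Q_l(f,h)=\sum_{|I|=l}\xi_If(p)\,\xi_Ih(p)$. As
$s_*\xi_i=-\varepsilon_i\xi_i$, we have
\begin{equation}\label{EqnQ}
Q_l(f,h)=(-1)^l\,\Gamma_l(f\circ s,h)(p).
\end{equation}

A connected subgroup $H\subseteq G$ is {\em reductive algebraic} if
$\h\otimes\C$ is the Lie algebra of a reductive algebraic subgroup of~$G_\C$.
An algebraic subalgebra is reductive if and only if some Cartan involution
preserves it, see \cite[Theorem~3.3]{duality}. If $\theta\h=\h$, then the {\em
dual action} is the action on~$M^*$ of the compact connected group with Lie
algebra $(\h\cap\k)\oplus i(\h\cap\p)$. It has the same cohomogeneity as the
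$H$-action \cite[Theorem~4.1]{duality}.

Finally, let $E$ be a finite-dimensional real $G$-module and let $w\in E$. The
stabilizer $G_w$ has finitely many components. The orbit $G\cdot w$ is open and
closed in $E\cap G_\C\cdot w$, hence locally closed and homeomorphic to
$G/G_w$. Every connected reductive algebraic subgroup is the identity component
of some $G_w$ with $G\cdot w$ closed. For these facts see \cite[Sections 2
and~3]{bhc}.


\section{Algebraic foliations}
\label{Algebraic}


Let $X$ be $M$ or~$M^*$. For a foliation $\F$ of~$X$, let
$\A(\F)\subseteq\R[X]$ be the algebra of basic regular functions. We call $\F$
{\em algebraic} if its leaves are the connected components of the common level
sets of $\A(\F)$. Following~\cite{mr}, a {\em Laplacian algebra} is a
$\Delta$-invariant unital subalgebra of~$\R[X]$. By~(\ref{EqnGamma}) it is
closed under all~$\Gamma_l$. If $\F$ has basic mean curvature, then $\A(\F)$ is
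a Laplacian algebra.

For $X=M^*$ the next proposition follows from \cite[Theorem~A]{lmr}. We give a
different proof which does not need compactness.

\begin{proposition}\label{PropLevel}
The connected components of the level sets of a Laplacian algebra
$\A\subseteq\R[X]$ form a foliation $\F_\A$ with basic mean curvature.
\end{proposition}

\begin{proof}
By the Hilbert basis theorem there is a map $f=(f_1,\ldots,f_m)$, with
$f_j\in\A$, which has the same level sets as~$\A$.

{\em The level sets are equidistant.} For a smooth function $h$, let $u_h(t,x)$
solve the wave equation with initial value $h$ and initial velocity zero. By
finite propagation speed, $u_h(t,x)$ depends only on $h$ near the closed ball
$B_{|t|}(x)$, and it does so continuously in the $C^\infty$ topology,
see~\cite{cgt}. Since $\A$ is spanned by eigenfunctions, $h\in\A$ implies
$u_h(t,\cdot)\in\A$. Let $f(z)=f(z')$. Then
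\begin{equation}\label{EqnWave}
u_{P\circ f}(t,z)=u_{P\circ f}(t,z')
\end{equation}
for all polynomials~$P$, and by approximation for all $P\in C^\infty(\R^m)$.

Suppose that $d(z,y)<r$ and that the level set of~$y$ misses $B_r(z')$. Choose
$P\ge0$ which is positive at $f(y)$ and zero on the compact set $f(B_r(z'))$.
Let $h\ge0$ be smooth, compactly supported and equal to $P\circ f$ on $B_r(z)$.
By~(\ref{EqnWave}), the bounded function $u_h(\cdot,z)$ vanishes on $(-r,r)$.
Hence
$$
e^{\delta\Delta}h(z)=\frac1{\sqrt{4\pi\delta}}\int_\R e^{-t^2/4\delta}\,u_h(t,z)\,dt
=O\big(e^{-r^2/4\delta}\big)\qquad(\delta\to0).
$$
But $h>0$ near~$y$, and by Varadhan's formula~\cite{varadhan} the heat kernel
satisfies $4\delta\log k_\delta(z,\cdot)\to-d(z,\cdot)^2$ locally uniformly.
This contradicts $d(z,y)<r$. So $z$ and $z'$ have the same distance from every
level set.

{\em The level sets are smooth.} Let $Z$ be the level set of a point~$x$, and
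let $\m_d$ be the space of $h\in\A$ which vanish to order at least~$d$ at~$x$.
If $h\in\m_1$ has order exactly~$d$, let $h^\circ$ be its leading Taylor term,
a homogeneous polynomial of degree~$d$ on $T_xX$. Put
\begin{equation}\label{EqnTangent}
T=\{v\in T_xX\mid \partial_vh^\circ=0\hbox{ for all nonzero }h\in\m_1\}.
\end{equation}
We will show that $Z$ is a submanifold near~$x$ with tangent space~$T$.

Take a basis adapted to~$x$ and let $|I|=d-1$. Then $\xi_Ih$ vanishes at~$x$.
It vanishes to second order if $I$ contains an index greater than~$n$, and
otherwise its linear term is $\partial_Ih^\circ$. Thus
$\Gamma_{d-1}(h,h)\in\m_2$ has the quadratic term
$\sum(\partial_Ih^\circ)^2$, whose kernel is $\{v\mid\partial_vh^\circ=0\}$. A
suitable finite sum $\rho\in\m_2$ of such functions therefore has a Hessian
$A$ at~$x$ which is zero on~$T$ and positive definite on~$T^\perp$.

The vector field $V=\nabla\rho$ vanishes at~$x$ and has linear part~$A$. As a
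derivation it preserves each~$\m_d$. For $d\ge1$ the quotient $\m_d/\m_{d+1}$
consists of homogeneous polynomials on~$T^\perp$, so $V$ has positive
eigenvalues on it. Hence for every $N$ there is a polynomial $P$ with $P(0)=1$
and $P(V)\m_1\subseteq\m_N$.

Let $C$ be the formal center manifold of~$V$, that is, the formal graph
over~$T$, tangent to~$T$, to which $V$ is tangent. It exists because $A$ is
invertible on~$T^\perp$. The restriction $V|_C$ has no linear part, so it
raises the order of vanishing. For $h\in\m_1$, the series $h|_C$ thus has the
same order as $(P(V)h)|_C$, which is at least~$N$. Since $N$ is arbitrary,
$h|_C=0$.

By the splitting lemma there are analytic coordinates $(y,z)\in T^\perp\times
T$ with $\rho=|y|^2+\rho_0(z)$. Both $\rho$ and $|\nabla\rho|^2$ lie in~$\m_1$
and vanish on~$C$. Hence $C=\{y=0\}$ and $\rho_0=0$. So all elements of~$\m_1$
vanish on $\{y=0\}$, and one of them is~$|y|^2$. This shows that $Z=\{y=0\}$
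near~$x$.

To see that $Z$ has pure dimension, note that $d\rho=0$ on all of~$Z$, because
$|\nabla\rho|^2\in\m_1$. Put $\rho_1=\rho$ and $\rho_{j+1}=V\rho_j$. On~$Z$ we
have $\Delta\rho_j=2^{j-1}\tr(\Hess\rho)^j$, so $\Hess\rho$ has constant rank
there. Its kernel contains $TZ$. Hence the codimension of~$Z$ is nowhere
smaller than at~$x$, and $x$ was arbitrary.

Thus the level sets form a manifold submetry, and their components form a
foliation. Where $df$ has maximal rank~$q$, a basic function is locally a
function of $q$ of the~$f_j$. Its Laplacian is basic by the chain rule, since
$\Delta f_j$ and $\Gamma_1(f_j,f_k)$ lie in~$\A$.
\end{proof}

Let $q$ be the codimension of~$\F_\A$, and let $f_1,\ldots,f_q\in\A$ have
generically independent differentials. Since $X$ is Zariski dense, we have
\begin{equation}\label{EqnClosure}
\A(\F_\A)\otimes\C=\{h\in\C[M_\C]\mid dh\wedge df_1\wedge\ldots\wedge df_q=0\}.
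\end{equation}

The leaves in~$M$ are usually noncompact. The following lemma will make up for
this.

\begin{lemma}\label{LmBounded}
Let $L$ be a leaf of a foliation $\F$ of~$M$ with basic mean curvature. Let
$f\in\A(\F)$ and let $E\subseteq\R[M]$ be a finite-dimensional $G$-module
containing~$f$. Then $\{f\circ g\mid g\in G,\ g\cdot p\in L\}$ is a bounded
subset of~$E$.
\end{lemma}

\begin{proof}
Take a basis adapted to~$p$. If $I$ contains an index $i>n$, we can commute
$\xi_i$ to the left end of~$\xi_I$, where it vanishes at~$p$. So
$\xi_Ih(p)$ is a fixed linear combination of the $\xi_Jh(p)$ with $|J|=|I|-1$.
This applies whenever $\varepsilon_I=-1$, and gives constants $C_l$ with
$$
Q_l(h,h)\le\Gamma_l(h,h)(p)+C_l\,Q_{l-1}(h,h)
$$
for all~$h$. For $h=f\circ g$ with $g\cdot p\in L$, the numbers $h(p)$ and
$\Gamma_l(h,h)(p)=\Gamma_l(f,f)(g\cdot p)$ do not depend on~$g$, because $f$
and $\Gamma_l(f,f)$ are basic. By induction each $Q_l(h,h)$ is bounded. Since
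$E$ is a finite-dimensional space of analytic functions, $Q_0+\ldots+Q_l$ is
positive definite on~$E$ for large~$l$.
\end{proof}


\section{The Karpelevich-Mostow Theorem for foliations}
\label{KM}


We call a leaf $L$ of a foliation of $M$ or $M^*$ {\em symmetric} if, for every
$u\in TL$, the transvections generated by~$\xi_u$ map each leaf to itself. A
symmetric leaf contains all geodesics tangent to it, so it is totally geodesic.

\begin{theorem}\label{ThKM}
Let $\F$ be an algebraic foliation of~$M$ with basic mean curvature. Then every
minimal leaf of~$\F$ is symmetric.
\end{theorem}

\begin{theorem}\label{ThAlg}
Let $\F$ be a foliation of~$M$ with basic mean curvature. Assume that a
connected reductive algebraic subgroup $H\subseteq G$ preserves every leaf and
acts cocompactly on some leaf. Then one of the $H$-orbits is a symmetric leaf,
and $\F$ is algebraic.
\end{theorem}

We begin with two lemmas.

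\begin{lemma}\label{LmSymm}
If $p$ lies on a symmetric leaf $L$ of a foliation of $M$ or~$M^*$, then $s_p$
maps leaves to leaves.
\end{lemma}

\begin{proof}
Let $x_1,x_2$ lie on the same leaf. Take a shortest geodesic from $x_1$ to~$L$
and a lift of it starting at~$x_2$. Move their endpoints to~$p$ by
transvections $g_1,g_2$ along geodesics of~$L$ through~$p$. We obtain
$g_jx_j=\exp_p(v_j)$, where the geodesics $\exp_p(tv_j)$ are perpendicular
to~$L$ and have the same projection. By (F2), the points
$s_pg_jx_j=\exp_p(-v_j)$ lie on the same leaf. Since $s_pg_j=g_j^{-1}s_p$, so
do $s_px_1$ and~$s_px_2$.
\end{proof}

Every finite-dimensional real $G$-module $E$ has a scalar product for which
$\k$ acts skew-symmetrically and $\p$ acts symmetrically. The Kempf-Ness
function of $w\in E$ is the $G_w$-invariant function
$\kappa_w(g\cdot p)=|g^{-1}w|^2$ on~$M$.

\begin{lemma}\label{LmKN}
The function $\kappa_w$ is convex. If it attains a maximum on a connected
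minimal submanifold~$L$, then it is constant on~$L$ and $\xi_uw=0$ for all
$u\in TL$.
\end{lemma}

\begin{proof}
For $Y\in\p$, the second derivative of $\kappa_w(g\exp(tY)\cdot p)$ at $t=0$ is
$4|Yg^{-1}w|^2$. So $\Hess\kappa_w(u,u)\ge0$, with equality only if $\xi_uw=0$.
On any submanifold~$L$ we have
\begin{equation}\label{EqnSub}
\Delta_L\kappa_w=\tr_{TL}\Hess\kappa_w+d\kappa_w(\eta).
\end{equation}
If $\eta=0$, the strong maximum principle shows that $\kappa_w|_L$ is constant,
and then the trace vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThKM}]
Let $L$ be a minimal leaf. Choose $f=(f_1,\ldots,f_m)$ with entries in $\A(\F)$
and with the same level sets as $\A(\F)$. We regard $f$ as a vector in a
finite-dimensional $G$-module~$E$, so that $g^{-1}f=f\circ g$. The identity
component $H$ of~$G_f$ preserves every leaf. We claim that $L/H$ is compact.

The orbit $O=G_\C\cdot f$ is Zariski open in its closure. Its boundary
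$\partial O=\overline O\setminus O$ is a $G_\C$-invariant algebraic set defined
over~$\R$, possibly empty. Let $W$ be a finite-dimensional $G$-invariant space
of real polynomials on~$E$ which generates the ideal of~$\partial O$.
Evaluation is an equivariant polynomial map $\varphi\colon E\to W^*$ with zero
set $E\cap\partial O$. Put $w=\varphi(f)$. Then $w\ne0$, and
$\kappa_w(g\cdot p)=|\varphi(g^{-1}f)|^2$ is positive and $H$-invariant.

For $c>0$ let $L^c=\{x\in L\mid\kappa_w(x)\ge c\}$. By Lemma~\ref{LmBounded},
the set $\{g^{-1}f\mid g\cdot p\in L^c\}$ has compact closure. On this closure
$|\varphi|^2\ge c$, so it avoids $\partial O$. Hence it lies in $E\cap O$, and
therefore in $G\cdot f$. Since $G\cdot f$ is homeomorphic to $G/G_f$ and $H$
has finite index in~$G_f$, the quotient $L^c/H$ is compact. Thus $\kappa_w$
attains a maximum on~$L$. By Lemma~\ref{LmKN} it is constant on~$L$, so $L=L^c$
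for some $c>0$. This proves the claim.

Now $\kappa_f$ also attains a maximum on~$L$. Lemma~\ref{LmKN} gives
$\xi_uf=0$, that is $\xi_u\in\h$, for all $u\in TL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThAlg}]
The linear group $H$ is finitely covered by the product of a connected abelian
and a semisimple group. By Borel's theorem~\cite{borel} and Selberg's lemma it
has a torsion-free cocompact lattice~$\Lambda$. Any two leaves have finite
Hausdorff distance, so $\F$ descends to a foliation of $M/\Lambda$ with compact
leaves and basic mean curvature.

{\em Step 1: There is a symmetric leaf.} Write $H$ as the identity component
of~$G_w$, where $G\cdot w$ is closed. Then $\kappa_w$ is proper on $M/H$. Let
$k$ be the least dimension of a leaf. For leaves $N$ of dimension~$k$ put
$$
\Phi(N)=\vol_k(N/\Lambda)+\max_N\kappa_w .
$$
A minimizing sequence $N_j$ has a subsequence converging to a leaf~$L$ in the
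Hausdorff distance. For large~$j$ the nearest point projection
$N_j/\Lambda\to L/\Lambda$ is smooth, its Lipschitz constant is at most
$1+o(1)$, and it is onto by equidistance. So $L$ has dimension~$k$ and
minimizes~$\Phi$.

Suppose that the mean curvature $\eta$ of~$L$ is not zero, and consider the
leaves $L_t$ of Lemma~\ref{LmMean}, cf.~\cite{ar}. At $t=0$ their volume has
derivative $-\int_{L/\Lambda}|\eta|^2<0$. At each maximum point of
$\kappa_w|_L$ we have $d\kappa_w(\eta)\le0$ by (\ref{EqnSub}) and convexity.
Hence $\max_{L_t}\kappa_w\le\max_L\kappa_w+o(t)$, and $\Phi(L_t)<\Phi(L)$ for
small $t>0$. This is impossible, so $L$ is minimal. By Lemma~\ref{LmKN} we have
$\xi_u\in\h$ for all $u\in TL$. Thus $L$ is symmetric and is an $H$-orbit. We
take the base point $p$ in~$L$. Then $s$ preserves $\F$ by Lemma~\ref{LmSymm}.

{\em Step 2: Averaging maps $\R[M]^H$ into $\A(\F)$.} We apply
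Theorem~\ref{ThLMR}(i) on $M/\Lambda$. It suffices to consider an eigenfunction
$f\in\R[M]^H$. Then $a=\Av f$ is a basic eigenfunction on~$M$, and hence is
analytic. We have to show that it is regular.

The operator $\Av$ commutes with $\Delta$ and with multiplication by basic
functions. By~(\ref{EqnGamma}) it follows that
$\Av\Gamma_l(b,f)=\Gamma_l(b,a)$ for every smooth basic~$b$. The function
$\Gamma_l(b,f)$ is $H$-invariant, so it is constant on~$L$, and averaging does
not change its value at~$p$. Therefore
$$
\Gamma_l(b,a)(p)=\Gamma_l(b,f)(p).
$$
We may take $b=a\circ s$. By~(\ref{EqnQ}) this gives $Q_l(a,a)=Q_l(a,f)$, and
the Cauchy-Schwarz inequality yields $Q_l(a,a)\le Q_l(f,f)$. Since $f$ lies in
a finite-dimensional $\g$-module, $Q_l(f,f)$ grows at most exponentially
in~$l$. So there are constants $B,C$ such that, at $y=p$,
\begin{equation}\label{EqnType}
|\xi_Ia(y)|\le B\,C^{|I|}\qquad\hbox{for all }I.
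\end{equation}

Extend $a$ holomorphically to a neighborhood of~$p$ in~$M_\C$. Suppose that a
holomorphic germ $a$ at a point $y\in M^*$ satisfies~(\ref{EqnType}). Then the
Taylor series
$$
\xi_Ia(\exp(Y)\cdot y)=\sum_{m\ge0}\frac{1}{m!}\,Y^m\xi_Ia(y)
$$
converges for all $Y=\sum c_i\xi_i\in\g\otimes\C$ and is bounded by
$Be^{C\sum|c_i|}\,C^{|I|}$. So the germ extends over a ball in~$M^*$ whose
radius is independent of~$y$. At each point of this ball it satisfies
(\ref{EqnType}) again, with the same~$C$ and a new~$B$. Thus $a$ can be
continued along every path in~$M^*$. As $M^*$ is simply connected, we obtain a
complex-valued eigenfunction on all of~$M^*$. It is the restriction of a
regular function, which agrees with $a$ near~$p$ and hence on~$M$.

{\em Step 3: $\F$ is algebraic.} Put $\A=\A(\F)$. Each leaf of~$\F$ lies in a
leaf of~$\F_\A$, so it suffices to show that the two leaves through a generic
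point have the same dimension.

Let $\pi=(\pi_1,\ldots,\pi_m)$ be a system of generators of $\R[M]^H$, and let
$c$ be the cohomogeneity of~$H$. The generic rank of~$\pi$ is~$c$, since
$\pi$ separates the orbits of a dual action. The set $U\subseteq M$ where the
rank is~$c$ is a union of fibers of~$\pi$, because the
$\Gamma_1(\pi_j,\pi_k)$ are polynomials in~$\pi$. Gradients of invariant
functions are fixed by the slice representations, so the orbits in~$U$ have
codimension~$c$.

Let $x\in U$ be a point of the set in~(F3), and let $Z$ be a small neighborhood
of~$x$ in its leaf of~$\F_\A$. For $y\in Z$, Step~2 shows that $P\circ\pi$ has
the same mean over $L_y/\Lambda$ and over $L_x/\Lambda$ for every
polynomial~$P$. The images under~$\pi$ of the two normalized volume measures
are compactly supported and have the same moments, so they are equal. Comparing
supports gives $\pi(L_y)=\pi(L_x)$. Hence $\pi(Z)\subseteq\pi(L_x\cap U)$. Now
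$\pi$ has constant rank $\dim Z-(n-c)$ on~$Z$ and constant rank
$\dim L_x-(n-c)$ on $L_x\cap U$. It follows that $\dim Z\le\dim L_x$.
\end{proof}


\section{Dual foliations}
\label{Dual}


We say that a foliation $\F$ of~$M$ and a foliation $\F^*$ of~$M^*$ are {\em
dual at}~$p$ if they have the same codimension and
\begin{equation}\label{EqnDual}
\A(\F)\otimes\C=\A(\F^*)\otimes\C
\end{equation}
as subalgebras of $\C[M_\C]$. Recall that $p$ determines the position of~$M^*$
in~$M_\C$.

\begin{theorem}\label{ThDual}
Let $\F$ be a foliation of a symmetric space $M$ of noncompact type. The
following are equivalent.
\begin{enumerate}
\item[(i)] $\F$ has a dual at some point of~$M$.
\item[(ii)] $\F$ has basic mean curvature, and some connected reductive
    algebraic subgroup of~$G$ preserves every leaf and acts cocompactly on at
    least one leaf.
\item[(iii)] $\F$ has basic mean curvature, is algebraic, and has a minimal
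    leaf.
\end{enumerate}
In this case $\F$ has a dual at~$p$ if and only if the leaf through~$p$ is
minimal. For every $p\in M$, duality is a bijection from the set of foliations
of~$M$ which have a dual at~$p$ onto the set of all $s_p$-invariant foliations
of~$M^*$.
\end{theorem}

\begin{proof}
Let $\F$ and $\F^*$ be dual at~$p$. By Theorem~\ref{ThLMR}(ii), $\A(\F^*)$ is a
Laplacian algebra whose foliation is~$\F^*$. So $\A=\A(\F)$ is a Laplacian
algebra, and $\F_\A$ has the same codimension as $\F^*$ and~$\F$. Since its
leaves contain those of~$\F$, we get $\F=\F_\A$. Thus $\F$ is algebraic with
basic mean curvature, and each of $\F$, $\F^*$ determines the other. The
algebra (\ref{EqnDual}) is invariant under both conjugations, hence under~$s$
by~(\ref{EqnConj}). So both foliations are $s$-invariant.

Conversely, let $X$ be one of $M$, $M^*$ and let $X'$ be the other. Consider an
$s$-invariant algebraic foliation of~$X$ with basic mean curvature, and let
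$\A$ be its algebra of basic regular functions. By~(\ref{EqnConj}),
$\A\otimes\C$ is invariant under both conjugations. Hence
$\A\otimes\C=\A'\otimes\C$ for a Laplacian algebra $\A'\subseteq\R[X']$. The
foliation $\F_{\A'}$ has the same codimension as the given one, and the two
are dual by~(\ref{EqnClosure}). For $X=M^*$ this applies to every $s$-invariant
foliation, by Theorem~\ref{ThLMR}(ii), which proves the last assertion. For
$X=M$ we conclude that $\F$ has a dual at~$p$ if and only if it is algebraic,
has basic mean curvature, and is $s_p$-invariant.

Now let $\F$ be algebraic with basic mean curvature. If it is $s_p$-invariant,
then the mean curvature vector of~$L_p$ at~$p$ is fixed by $-1$, and $L_p$ is
minimal by Lemma~\ref{LmMean}. If $L_p$ is minimal, then $\F$ is
$s_p$-invariant by Theorem~\ref{ThKM} and Lemma~\ref{LmSymm}. This proves the
equivalence of (i) and~(iii) and the statement about~$p$.

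Theorem~\ref{ThAlg} shows that (ii) implies~(iii). Assume (iii), and let $L_p$
be minimal. Let $H$ be the largest connected subgroup of~$G$ which preserves
every leaf. Its Lie algebra is the annihilator of $\A(\F)$, so it is algebraic.
It is normalized by~$s_p$, so it is reductive. By Theorem~\ref{ThKM} it is
transitive on~$L_p$. Thus (ii) holds.
\end{proof}

The {\em slice foliation} at~$p$ is the partition of a small ball in the normal
space $N_pL_p$ into the connected components of the preimages of the leaves
under~$\exp_p$.

\begin{theorem}\label{ThProperties}
Let $\F$ and $\F^*$ be dual at~$p$. Let $H$ and $H^*$ be the largest connected
groups of isometries of $M$ and $M^*$ which preserve every leaf.
\begin{enumerate}
\item[(i)] $H$ is reductive algebraic, and the action of~$H^*$ is dual to the
    action of~$H$.
\item[(ii)] The leaves through~$p$ are $H\cdot p$ and $H^*\cdot p$. They are
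    symmetric leaves and are dual to each other as symmetric spaces.
\item[(iii)] Multiplication by~$i$ identifies the two slice foliations at~$p$.
\item[(iv)] $\F$ is homogeneous if and only if $\F^*$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
We have just seen that $\h$ is $\theta$-invariant and reductive algebraic. Both
$\h\otimes\C$ and $\h^*\otimes\C$ equal the annihilator of the
algebra~(\ref{EqnDual}). This gives~(i).

The leaf $L=H\cdot p$ of~$\F$ is symmetric and has tangent space $\h\cap\p$.
Let $L^*$ be the leaf of~$\F^*$ through~$p$. By~(\ref{EqnTangent}), the
complexified tangent space of either leaf is determined by the
algebra~(\ref{EqnDual}). So $T_pL^*=i(\h\cap\p)\subseteq\h^*$, and (ii)
follows.

Let $v,v'$ be small normal vectors of~$L$ at~$p$ such that $\exp v$ and
$\exp v'$ lie on the same leaf. Shortest paths from these points to~$L$ are
unique, so by (F1) the geodesics $\exp(tv)$ and $\exp(tv')$ have the same
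projection for $0\le t\le1$. For $f\in\A(\F)$ the identity
$f(\exp tv)=f(\exp tv')$ then holds for all complex~$t$. Taking $t=i$, we see
that each slice leaf of~$\F$ is mapped into a slice leaf of~$\F^*$. The same
argument works in the other direction, which proves~(iii).

A foliation is homogeneous exactly when the generic orbits of its
leaf-preserving group have the dimension of the generic leaves. Since $H$ and
$H^*$ have the same cohomogeneity, (iv) follows.
\end{proof}


\section{Polar foliations and duality}
\label{PolarDual}


\begin{theorem}\label{ThPolar}
Let $\F$ be a foliation of~$M$ which satisfies the conditions of
Theorem~\ref{ThDual}, and let $\F^*$ be a dual foliation. Then $\F$ is polar if
and only if $\F^*$ is polar. In this case their sections are dual symmetric
spaces. Hence $\F$ is hyperpolar if and only if $\F^*$ is hyperpolar.
\end{theorem}

For an algebraic foliation of codimension~$q$ with basic mean curvature, call a
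point {\em generic} if the gradients of the basic regular functions span a
space of dimension~$q$ there. This space is then the normal space of the leaf.
The generic points form an open dense union of leaves, since scalar products
of these gradients are basic.

\begin{lemma}\label{LmSection}
Let $\F$ be an algebraic foliation of $M$ or~$M^*$ of codimension~$q$ with
basic mean curvature. Let $\Sigma$ be a complete connected totally geodesic
submanifold of dimension~$q$ which contains a generic point~$x$. If $\nabla f$
is tangent to~$\Sigma$ near~$x$ for all $f\in\A(\F)$, then $\Sigma$ is a
section. Moreover, $\F$ is polar if and only if the normal distribution is
integrable on the generic set.
\end{lemma}

\begin{proof}
By analyticity, the gradients are tangent to~$\Sigma$ everywhere and the
generic points are dense in~$\Sigma$. So $\Sigma$ is perpendicular to the
leaves at these points. At any $y\in\Sigma$, the directions of geodesics
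in~$\Sigma$ which meet a generic point are dense in $T_y\Sigma$, and by (F2)
they are perpendicular to~$L_y$. A shortest geodesic from $x$ to any leaf is
perpendicular to~$L_x$ and so lies in~$\Sigma$. Thus $\Sigma$ is a section.

Sections are integral manifolds of the normal distribution on the generic set.
Conversely, if this distribution is integrable, its integral manifolds are
totally geodesic by~(F2). In a symmetric space they extend to complete totally
geodesic submanifolds, which are sections by the first part. Every point lies
on one of them, as we see by joining it to a generic leaf by a shortest
geodesic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThPolar}]
The metric of~$M$ extends to a holomorphic metric on~$M_\C$, which restricts to
the negative of the metric of~$M^*$. Choose $f_1,\ldots,f_q$ in the algebra
(\ref{EqnDual}) with generically independent differentials. By
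Lemma~\ref{LmSection} and Zariski density, the polarity of either foliation is
equivalent to the identities
$$
[\nabla f_j,\nabla f_k]\wedge\nabla f_1\wedge\ldots\wedge\nabla f_q=0
$$
on~$M_\C$. This proves the first claim.

Assume that both foliations are polar. Since $L_p=H\cdot p$, there is a normal
vector $v$ at~$p$ such that $\exp v$ is generic. The section through $\exp v$
contains the geodesic $\exp(tv)$. So it has the form $\Sigma=\exp_p(\s)$ for a
Lie triple system $\s\subseteq\p$. By analytic continuation from $\s$ to
$\s\otimes\C$, the gradients of all functions in (\ref{EqnDual}) are tangent to
$\exp_p(\s\otimes\C)$, and they have rank~$q$ outside a proper analytic subset
of $\s\otimes\C$. This subset cannot contain~$i\s$. By Lemma~\ref{LmSection},
$\Sigma^*=\exp_p(i\s)$ is a section of~$\F^*$, and it is dual to~$\Sigma$.
Finally, any two sections of one foliation are locally isometric by~(F3).
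\end{proof}


\section{Some applications}
\label{Applications}


Let $H$ be a connected reductive algebraic subgroup with $\theta\h=\h$. The
orbit foliations of the $H$-action and of its dual action have the same
codimension, and both sides of (\ref{EqnDual}) consist of the regular functions
annihilated by $\h\otimes\C$. So these foliations are dual, and
Theorem~\ref{ThPolar} contains \cite[Theorem~5.1]{duality}. (There $M^*$ need
not be simply connected, but finite coverings affect neither polarity nor the
local type of the sections.) We also obtain a converse.

\begin{corollary}\label{CorAction}
The orbit foliation of a connected closed subgroup of~$G$ has a dual if and
only if the subgroup has the same orbits as a reductive algebraic one. This
happens if and only if the orbit foliation is algebraic and some orbit is
minimal.
\end{corollary}

\begin{proof}
Combine Theorems \ref{ThDual} and \ref{ThProperties}(i).
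\end{proof}

The next statement concerns compact spaces only, but its proof passes through
the noncompact dual.

\begin{corollary}\label{CorCompact}
Let $\F^*$ be a foliation of a simply connected compact symmetric space, for
example a singular Riemannian foliation with closed leaves. Assume that $\F^*$
is invariant under the geodesic symmetry at one point~$p$. Then the leaf $L^*$
through~$p$ is totally geodesic, the transvections along~$L^*$ preserve every
leaf, and $\F^*$ is invariant under the geodesic symmetries at all points
of~$L^*$. If $L^*$ has maximal dimension, then $\F^*$ is homogeneous.
\end{corollary}

\begin{proof}
By Theorem~\ref{ThDual}, $\F^*$ is dual to a foliation of~$M$. The first three
claims follow from Theorem~\ref{ThProperties}(ii) and Lemma~\ref{LmSymm}. If
$L^*=H^*\cdot p$ has maximal dimension, then so do the generic $H^*$-orbits,
and they are therefore leaves.
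\end{proof}

The following extends the duality of~\cite{dk} for actions with a fixed point.

\begin{corollary}\label{CorPoint}
A foliation of~$M$ with basic mean curvature and a compact leaf is algebraic
and has a leaf which is a point. Duality is a bijection between the foliations
of~$M$ with basic mean curvature which have $\{p\}$ as a leaf and all
foliations of~$M^*$ which have $\{p\}$ as a leaf.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{ThAlg} with $H$ trivial. A leaf which is a
point is symmetric, so the second follows from Lemma~\ref{LmSymm} and Theorems
\ref{ThDual} and \ref{ThProperties}(ii).
\end{proof}

\begin{example}
Take any foliation of the unit sphere in~$\R^n$, for instance one of the
Clifford foliations of~\cite{clifford}, most of which are neither homogeneous
nor polar. Its suspension is a foliation of ${\rm S}^n$ with a point leaf, and
so has a dual on real hyperbolic space~$\HH^n$. Suppose that $n=2m$ and that
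the leaves are unions of Hopf circles. The product of its cone with the
foliation of~$\C$ by concentric circles then induces a foliation of
$\C{\rm P}^m$ with a point leaf. By Corollary~\ref{CorPoint} this has a dual on
$\C\HH^m$ with the same slice foliation.
\end{example}

\begin{examples}
None of the requirements in Theorem~\ref{ThDual}(ii) can be omitted, and
condition (iii) needs both algebraicity and a minimal leaf.

(i) The distance spheres around a point form a foliation with compact leaves.
As the radius grows, their mean curvature in the direction of a unit vector
tends to the value on that vector of the sum of the positive roots, counted
with multiplicity. If the rank is at least two, this is not constant. So the
mean curvature is not basic and there is no dual.

(ii) The horocycles $\Im z={\rm const}$ in~$\HH^2$ are the level sets of the
regular function $1/\Im z$. They are the orbits of an algebraic group which is
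not reductive. No leaf is minimal, so there is no dual.

(iii) Consider the transvections along a geodesic of irrational slope in a flat
of $\HH^2\times\HH^2$. They form a $\theta$-invariant group which is not
algebraic. Each invariant regular function is invariant under all transvections
of the flat. So the orbit foliation has a totally geodesic leaf, but it is not
algebraic and has no dual.

(iv) The hypersurfaces $\Im z_1/\Im z_2={\rm const}$ form a homogeneous
foliation of $\HH^2\times\HH^2$. They are all minimal and none is totally
geodesic. Hence in Theorems \ref{ThKM} and~\ref{ThDual} regular functions
cannot be replaced by rational ones.
\end{examples}


\section{Conclusion}
\label{Conclusion}


Duality does not need a group which is transitive on the leaves.
Theorem~\ref{ThDual} identifies the foliations on both sides to which it
applies. On~$M$ a reductive group is always present nonetheless: it acts
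cocompactly on every leaf, so that any inhomogeneity is confined to the compact
leaves of the slice foliation.

Two questions are not settled here. We have worked with closed leaves
throughout, so the foliation dual to an irrational one-parameter group, as in
the third example above, lies outside our setting. Also, our foliations are not
required to be spanned by smooth vector fields, as singular Riemannian
foliations are. We have not shown that duality preserves this additional
property. It would do so if every transnormal system were a singular Riemannian
foliation, a question recorded in~\cite{wilking}.


\end{document}
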